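\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{The Left Probability Tail in Forced Burgers Turbulence to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the complete asymptotic expansion of the left tail of the velocity
gradient probability distribution function (PDF) in inviscid Burgers
turbulence on the infinite line. The law $|\xi|^{-7/2}$ is the first term of
a series in $|\xi|^{-7/2-j}\ln^l|\xi|$, $0\le l\le j$. At each order the
highest logarithm is produced by root singularities of degree $2j+3$, and we
compute its coefficient. The expansion is proved for bounded analytic
randomness in the decaying case, in the forced case at any finite time, and
in the stationary state maintained by a force with nodes.
\end{abstract}

\maketitle

The Burgers equation \cite{Bur}
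\begin{equation}
\partial_tu+u\partial_xu-\nu\partial_x^2u=f
\label{burgers}
\end{equation}
is the simplest hydrodynamic equation in which smooth motions end in shocks.
We write $f=\partial_xF$, $u=\partial_x\phi$, and take the limit $\nu\to0$
first. The solution is then given by the variational principle
\cite{EKMS00,BK}
\begin{equation}
\phi(t,x)=\min_{\gamma(t)=x}\Big\{\phi_0(\gamma(t_0))
+\int_{t_0}^t\big[\tfrac12\dot\gamma^2+F(s,\gamma)\big]\dd s\Big\},
\label{var}
\end{equation}
where $\phi_0$ is the potential at the time $t_0$.

When $\phi_0$ or $F$ is random, the PDF ${\cal P}(\xi)$ of the gradient
$\xi=\partial_xu$ has an algebraic left tail. Its exponent was disputed for
several years \cite{Pol,GK,EKMS97}, see the review \cite{BK}. The value
$7/2$, due to cubic-root preshocks, was predicted in \cite{EKMS97} and
derived for the decaying case by Bec and Frisch \cite{BF}. For the forced
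case it was obtained under assumptions on shock creation in \cite{EV}, and
numerically and by a formal Lagrangian calculation in \cite{Bec}. Kolokolov
and Lebedev \cite{KL} argued that it holds in an infinite system with a
smooth force, by reducing this problem to the decaying one. In other
variables the same exponent gives the quartic law for soft modes in a random
potential \cite{GC}. The structure of stationary solutions has been
established rigorously on the circle \cite{EKMS00} and, for kick forcing, on
the line \cite{Bak}.

These treatments of the tail stop at its leading term. Below we obtain all
the terms, with control of the remainder. We use the Lagrangian picture of
\cite{BF,Bec} and two classical tools, versal unfoldings and the Mellin
transform \cite{AGV,Mal}. The idea that non-generic catastrophes can govern
ensemble averages goes back to Berry \cite{Ber}, and degenerate minima were
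classified in \cite{Vas}.

Let us specify the randomness. It is built from the field
\begin{equation}
G(t,x)=\lambda\sum_{n,n'\in\mathbb Z}\ \sum_{l\ge1}
\zeta_{nn'l}\,e_l(t-n,x-n'),\qquad\lambda>0 .
\label{field}
\end{equation}
The amplitudes $\zeta$ are independent. They have a common density
$\varrho\in C^\infty(\mathbb R)$, positive on $(-1,1)$ and zero elsewhere.
The modes $e_l$ are real and smooth, vanish for $|t|\ge1$, and are
holomorphic in $x$ in a common strip around the real axis. In this strip
$\sum_l\sup(1+|x|^2)|\partial_t^pe_l|<\infty$ for every $p$. The modes are
also complete: any $h\in C_c^\infty((-1,1)\times\mathbb R)$ can be
approximated by their finite linear combinations, uniformly together with any
given number of $x$-derivatives. An example is the family
$t^p\varphi(t)x^qe^{-x^2}$, $p,q\ge0$, taken with rapidly decreasing weights,
where $\varphi$ is a smooth bump positive on $(-1,1)$.

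We observe the flow at a point $(t,x)$ distributed uniformly in the unit
square, independently of $\zeta$. This amounts to a random shift of the force,
which makes it homogeneous in space and time. With $t_0=t-T$ and any $T>0$,
we consider three regimes:
\begin{itemize}
\item[(A)] decay, $F=0$ and $\phi_0=G(t_0,\cdot)$;
\item[(B)] forcing from rest, $F=G$ and $\phi_0=0$;
\item[(C)] the stationary state reached from rest as $T\to\infty$ under the
potential $F=\sin^2(\pi x)\,e^{G}$.
\end{itemize}
In (C) the force has nodes at the integers, and its strength between them is
arbitrary.

Following the characteristics without regard to shocks, one gets a
multivalued velocity profile. Near a vertical tangent it is a graph $x=X(v)$,
where $v$ is the velocity. Let $\chi=1$ if the characteristic arriving at
$(t,x)$ with the velocity $v$ is a minimizer, and $\chi=0$ otherwise. Put
\begin{equation}
g_n=-\frac{2X^{(n+1)}(v)}{(n+2)!},\qquad
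{\cal N}_j=\Big\langle\int\dd v\,\chi\;g_{2j+2}^{\,j+1/2}\,
\delta(x-X)\prod_{n=0}^{2j+1}\delta(g_n)\Big\rangle .
\label{Nj}
\end{equation}
This is a weighted density of the points where the velocity has a root
singularity of degree $2j+3$, that is, of the minima of type $A_{2j+3}$. We
shall see that the arguments of the delta functions are part of a local
coordinate system, so that ${\cal N}_j$ is a finite integral over a
submanifold. Our result is the following.

\emph{In each of the regimes (A), (B), (C), the gradient has a smooth PDF at
large negative $\xi$. There are polynomials $p_j$ of degree at most $j$ such
that, for every $N$,}
\begin{equation}
{\cal P}(\xi)=\sum_{j=0}^{N-1}\frac{p_j(\ln|\xi|)}{|\xi|^{7/2+j}}
+O\Big(\frac{\ln^N|\xi|}{|\xi|^{7/2+N}}\Big),\qquad\xi\to-\infty .
\label{main}
\end{equation}
\emph{The expansion can be differentiated term by term. The coefficient of
$\ln^j|\xi|$ in $p_j$ is}
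\begin{equation}
C_j=\frac{2^{3j+2}}{(2j+1)!}\,{\cal N}_j .
\label{Cj}
\end{equation}
\emph{For every $J$, the numbers $C_0,\dots,C_J$ are strictly positive once
$\lambda$ is large enough.}

The set of parameters $\omega=(t,x,\zeta)$ is compact in the product
topology, and $G$ depends continuously on $\zeta$, locally uniformly in the
strip. All functions below are defined for $|\zeta|\le2$, so the faces of the
cube $|\zeta|\le1$ need no separate treatment. We call a function of
$(\omega,v)$ \emph{regular} at a point if, for every finite set $\zeta_A$ of
amplitudes, it extends near this point to a function holomorphic in
$(x,v,\zeta_A)$ and jointly continuous in all the variables. By the Cauchy
formula its derivatives in $(x,v,\zeta_A)$ are jointly continuous too.

We treat the decaying case first. Here the characteristics are straight, and
Eq.~(\ref{var}) becomes
\begin{equation}
\phi(t,x)=\min_vS(v),\qquad S(v)=\phi_0(x-Tv)+\tfrac12Tv^2 .
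\label{Sdec}
\end{equation}
From now on a minimum means a global minimum. It is called degenerate if
$S_{vv}=0$, and it has order $2k$ if $S-\min S$ has a zero of that order. We
shall use only three properties of $S$.
\begin{itemize}
\item[(i)] $S$ is continuous in $(\omega,v)$, tends to $+\infty$ as
$|v|\to\infty$ uniformly in $\omega$, and is regular at every minimum.
\item[(ii)] $S_x=v$ at every minimum, and $S_{vx}=1$ at every degenerate
minimum.
\item[(iii)] Let $v_0,v_1,\dots$ be all the minima, with orders
$2k_0,2k_1,\dots$, and let one of them be degenerate. Then variations of
finitely many amplitudes produce arbitrary first-order variations of the
numbers $\partial_v^nS(v_i)$, $0\le n\le2k_i-2$.
\end{itemize}
By (i) the minima are finite in number and of finite order. Indeed, the set
of minima at which all the derivatives of $S$ vanish is open, closed and
bounded, hence empty. For the function (\ref{Sdec}), property (i) is clear.
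Property (ii) follows from $S_v=T(v-\phi_0')$, $S_{vv}=T(1+T\phi_0'')$ and
$S_{vx}=-T\phi_0''$. Property (iii) follows from completeness of the modes,
because the points $x-Tv_i$ are distinct.

Let $K$ be the set of pairs $(\omega,v)$ such that $v$ is a minimum, and let
$K_0\subset K$ consist of the degenerate ones. Both sets are compact. By
(ii), near each point of $K_0$
\begin{equation}
S_v=B\,b,\qquad b=x-X(v),
\label{Bb}
\end{equation}
where $B>0$ and $X$ are regular, $X$ does not depend on $x$, and $B=1$ at the
point itself. The curve $b=0$ is the multivalued profile introduced above.

Fix $t$ and $\zeta$. The function $\phi$ is Lipschitz in $x$, and wherever it
is differentiable every minimum satisfies $v=\phi_x$. The positions $x$ with
a degenerate minimum are critical values of countably many functions $X$, and
form a null set. Hence the minimum is almost surely unique and nondegenerate.
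In this case $u=v$ and $\xi=-S_{vx}/S_{vv}$. This ratio is bounded on $K$
outside any neighborhood of $K_0$, while near $K_0$
\begin{equation}
\eta\equiv-1/\xi=S_{vv}/B=-X'(v)=\partial_vb .
\label{eta}
\end{equation}
Thus we need the distribution of small $\eta$, and only a neighborhood of
$K_0$ contributes to it.

Take a point $(\omega^*,v_0)\in K_0$, and let this minimum have order $2k+2$.
Let $v_i$, $i\ge1$, be the other minima at $\omega^*$. For $(\omega,v)$ near
$(\omega^*,v_0)$ and small $w$, the Weierstrass preparation theorem gives
\begin{align}
2w^{-2}\,[S(v+w)-S(v)-wS_v(v)]&=P(w)\,Q(w),\label{prep}\\
S(v_i+w_i+w)-S(v)&=P_i(w)\,Q_i(w).\nonumber
\end{align}
Here $Q,Q_i>0$, and $P$, $P_i$ are real monic polynomials of degrees $2k$,
$2k_i$, which reduce to pure powers at the base point. The small shifts $w_i$
are chosen to remove the term $w^{2k_i-1}$ from $P_i$. We denote the
coefficients of $P$ by $a=(a_0,\dots,a_{2k-1})$, and the $2k_i-1$ free
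coefficients of $P_i$ by $a^{(i)}$. They are regular, being expressed through
contour integrals. All the roots of these polynomials are small. Outside
fixed neighborhoods of $v_0,v_1,\dots$ the function $S$ exceeds $S(v)$, by
(i). Therefore
\begin{equation}
v\ \text{is a minimum}\iff b=0,\quad P\ge0,\quad P_i\ge0
\ \text{ on }\mathbb R .
\label{surv}
\end{equation}
This condition accounts exactly for absorption by shocks, both the nascent
and the mature ones.

The quantities $(b,a,a^{(i)})$ have independent differentials at the base
point. To see this, linearize Eqs.~(\ref{Bb}) and (\ref{prep}) with respect
to the amplitudes. The variations of $b,a_0,\dots,a_{2k-2}$ are related by an
invertible triangular matrix to the derivatives of $\delta S$ at $v_0$ of
orders $1,\dots,2k$. The variation of $a^{(i)}$ is related in the same way to
the Taylor coefficients of $\delta S(v_i+w)-\delta S(v_0)$ of orders
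$0,\dots,2k_i-2$. All these are arbitrary by (iii). A variation of $v$
changes, to first order, only the remaining coefficient $a_{2k-1}$, and it
does so because $\partial_v^{2k+2}S(v_0)>0$. We can therefore choose a finite
set $\zeta_A$ such that $(b,a,a^{(i)})$ are local coordinates in the space of
$(v,\zeta_A)$. By continuity this holds in a common neighborhood for all
nearby values of the other parameters $\omega'$, which include $t$ and $x$.

It is convenient to replace $P(w)$ by $\mu^{2k}P(w/\mu)$, where
$\mu=[Q(0)/B]^{1/(2k)}$. This preserves the condition (\ref{surv}). It also
preserves the coordinate property, since $a=0$ at the base point. After the
replacement, Eqs.~(\ref{Bb}) and (\ref{prep}) give on the surface $b=0$
\begin{equation}
a_0=\eta,\qquad g_n=\mu^na_n+\sum_{l<n}c_{nl}\,a_l\qquad(0\le n\le2k),
\label{tri}
\end{equation}
with $a_{2k}=1$ and regular coefficients $c_{nl}$.

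Cover $K_0$ by finitely many such charts. Take a subordinate partition of
unity near $K_0$, made of smooth functions $\beta$ of $v,t,x$ and of finitely
many amplitudes. Since $\partial_vb=\eta$, the area formula gives, for a test
function $\Theta$ supported at small positive $\eta$,
\[
\langle\Theta(\eta)\rangle=\sum_{\rm charts}
\Big\langle\int\dd v\,\beta\,\chi\,\Theta(\eta)\,\eta\,\delta(b)\Big\rangle .
\]
In each term we pass from $(v,\zeta_A)$ to the new coordinates, with the
Jacobian ${\cal J}$, and integrate over everything except $a$. As
$\dd\eta/\dd\xi=\eta^2$, the result is
\begin{equation}
{\cal P}(\xi)=\eta^3\sum_{\rm charts}V(\eta),\qquad
V(\eta)=\int_{P\ge0}W(\eta,a_1,\dots,a_{2k-1})\,\dd a_1\cdots\dd a_{2k-1},
\label{PV}
\end{equation}
where
\[
W(a)=\Big\langle\int_{P_i\ge0}
\Big[\beta\,|{\cal J}|\prod_A\varrho(\zeta_A)\Big]_{b=0}
\prod_i\dd a^{(i)}\Big\rangle_{\omega'} .
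\]
The domain of the last integral does not depend on $a$. The derivatives of
its integrand are bounded uniformly in $\omega'$. Hence
$W\in C_c^\infty(\mathbb R^{2k})$: all the competing minima have been absorbed
into a smooth weight.

It remains to expand the weighted volume $V$ of nonnegative polynomials with
a small constant term. Outside a null set such a polynomial factorizes, in
$k!$ ways, as
\[
P=\prod_{i=1}^k(w-z_i)(w-\bar z_i)=\prod_{i=1}^k(w^2-2r_ic_iw+r_i^2),
\qquad z_i=r_ie^{{\rm i}\vartheta_i},\quad c_i=\cos\vartheta_i,\quad
0<\vartheta_i<\pi .
\]
The passage from $(r_i,c_i)$ to the coefficients of the $i$th factor has the
Jacobian $4r_i^2$. The Jacobian of multiplying the factors is the product of
their resultants,
\[
\Pi_k=\prod_{i<l}|z_i-z_l|^2\,|z_i-\bar z_l|^2 ,
\]
which is a polynomial in $r$ and $c$. Since $\eta=\prod r_i^2$, the Mellin
transform of $V$ at ${\rm Re}\,\alpha>-1$ is
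\begin{equation}
I(\alpha)=\int_0^\infty\eta^\alpha V\,\dd\eta
=\frac{4^k}{k!}\int_{\mathbb R_+^k}H(r)\prod_ir_i^{2\alpha+2}\dd r_i,
\qquad H(r)=\int_{[-1,1]^k}W\,\Pi_k\,\dd c .
\label{mellin}
\end{equation}
The function $H$ is smooth, symmetric and compactly supported on
$\mathbb R^k$. It is even in each $r_i$, because the substitution
$(r_i,c_i)\to(-r_i,-c_i)$ does not change the $i$th factor.

Repeated integration by parts in the $r_i$ continues $I$ meromorphically to
the whole plane. It also shows that $I$ decays faster than any power of
$|{\rm Im}\,\alpha|$ in vertical strips. On even functions, the functional
$\int_0^\infty r^{2\alpha+2}(\cdot)\,\dd r$ has poles only at
$\alpha=-3/2-j$, $j=0,1,\dots$. For $\alpha=-3/2-j+\epsilon$ it equals
$\Lambda/(2\epsilon)$ plus a part holomorphic in $\epsilon$, where $\Lambda$
extracts the Taylor coefficient of $r^{2j}$. Now $\Pi_k$, and with it $H$,
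vanishes to order $2m(m-1)$ when $m$ of the radii tend to zero together.
Applying $\Lambda$ in $m$ variables therefore gives zero unless
$2jm\ge2m(m-1)$. We conclude that the pole of $I$ at $-3/2-j$ has order at
most $\min(j+1,k)$.

Let $m=j+1\le k$. Then $\Lambda$, applied in $r_1,\dots,r_m$, sees only the
lowest-order part of $H$ in these variables. In this part $W$ is evaluated at
$P=w^{2m}R$, where $R$ is the product of the other $k-m$ factors, and $\Pi_k$
is replaced by $\Pi_m\,R(0)^{2m}\,\Pi_{k-m}$. The remaining integral
converges, since $\alpha+2m=m-1/2$ at the pole. There are $\binom km$ choices
of the small radii, so the coefficient of $\epsilon^{-m}$ in $I$ is
\begin{equation}
\frac{2^m\kappa_m}{m!}\int_{R\ge0}W(w^{2m}R)\,R(0)^{m-1/2}\,\dd R .
\label{top}
\end{equation}
Here $\dd R$ is the Lebesgue measure on the coefficients of monic polynomials
of degree $2k-2m$, and $\kappa_m$ is the coefficient of
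$\prod_ir_i^{2m-2}$ in $\int\Pi_m\,\dd c$.

To find $\kappa_m$ we use a device familiar from real random matrices
\cite{dB,Sin}. The product $\Pi_m\prod_i(z_i-\bar z_i)$ is the Vandermonde
determinant of $\bar z_1,z_1,\dots,\bar z_m,z_m$. Expand it in $2\times2$
minors along these pairs. The minor with the powers $p<q$ equals
$2{\rm i}\,r^{p+q}\sin(q-p)\vartheta$. After division by
$z-\bar z=2{\rm i}\,r\sin\vartheta$ and integration with
$\dd c=\sin\vartheta\,\dd\vartheta$, it gives $2r^{p+q-1}/(q-p)$ if $q-p$ is
odd. The required monomial arises only when $p+q=2m-1$ in every pair. This
forces the pairs $(0,2m-1),(1,2m-2),\dots$, which can be assigned to the
roots in $m!$ ways, each with the sign $+$. Hence
\begin{equation}
\kappa_m=\frac{m!\,2^m}{(2m-1)!!}.
\label{kappa}
\end{equation}

We now invert the Mellin transform and move the contour to the left. The
rapid decay of $I$ justifies the shift, shows that $V$ is smooth for
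$\eta>0$, and permits differentiation of the resulting series. A term
$\epsilon^{-l-1}$ at the $j$th pole contributes
$\eta^{j+1/2}\ln^l(1/\eta)/l!$ to $V$. Together with Eq.~(\ref{PV}) this
proves the expansion (\ref{main}). By Eqs.~(\ref{top}) and (\ref{kappa}),
the contribution of one chart to $C_j$ is
\[
\frac{2^{3m-1}}{(2m-1)!}\int_{P\ge0}W(a)\,a_{2m}^{\,m-1/2}
\prod_{n=0}^{2m-1}\delta(a_n)\,\dd a,\qquad m=j+1,
\]
where we used $(2m-1)!=2^{m-1}(m-1)!\,(2m-1)!!$. By Eq.~(\ref{tri}), on
replacing $a_n$ by $g_n$ the delta functions acquire the factor
$\mu^{-m(2m-1)}$, and the power $a_{2m}^{m-1/2}$ acquires the factor
$\mu^{m(2m-1)}$. These cancel. Charts with $k<m$ contribute neither to $C_j$
nor to ${\cal N}_j$. Summation over the charts thus gives Eq.~(\ref{Cj}).

Let us turn to the forced case. We do not neglect the force near the
preshock. Instead we construct an exact function $S$ with the properties
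(i)--(iii), after which the derivation above applies unchanged. About
$\phi_0$ we assume only that it is bounded, continuous in all the variables,
and regular near the initial point of every minimizer. This is trivial in
(B), and will be proved for (C) below, with a suitable finite $T\ge3$.

Let $\gamma_v$ solve $\ddot\gamma=F_x(s,\gamma)$ with $\gamma(t)=x$,
$\dot\gamma(t)=v$. Define $S(v)$ as the expression in braces in
Eq.~(\ref{var}), evaluated on $\gamma_v$. Every minimizer is one of the paths
$\gamma_v$, so $\phi=\min S$. The force is bounded and analytic, which gives
(i). Under variations of $x$, $v$ and $F$ that leave $\phi_0$ unchanged,
\begin{equation}
\delta S=\int_{t_0}^t\delta F(s,\gamma_v(s))\,\dd s+v\,\delta x
+D\,\delta\gamma_v(t_0),\qquad
D=\phi_0'(\gamma_v(t_0))-\dot\gamma_v(t_0).
\label{dS}
\end{equation}
In particular $S_v=D\,Y(t_0)$, where $Y=\partial_v\gamma_v$ is the Jacobi
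field with $Y(t)=0$, $\dot Y(t)=1$.

At a minimum the free-end condition gives $D=0$, and two standard facts hold.
First, $Y(s)\neq0$ for $t_0\le s<t$. Otherwise, cutting $Y$ off before its
zero, we would get a null vector of the nonnegative second variation. Such a
vector solves the Jacobi equation on the whole interval, with
$\dot h(t_0)=\phi_0''h(t_0)$. Ours vanishes at $t_0$, so it would vanish
identically, contrary to $\dot Y(t)=1$. Second, different minimizers do not
meet at $t_0\le s<t$. A meeting at $s>t_0$ would produce a minimizer with a
corner, and at $s=t_0$ both paths would have the same velocity $\phi_0'$.

By the first fact, $D$ and $S_v$ have zeros of the same order at a minimum.
Differentiating $S_x=v+D\,\partial_x\gamma_v(t_0)$ in $v$, we obtain (ii).
The same fact shows that the last term in Eq.~(\ref{dS}) does not affect the
derivatives listed in (iii).

Suppose that some linear combination of those derivatives has zero variation
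for all the modes. Choose $s_0\in(t_0,t)$ close to $t$, and consider the
modes of one time layer $n$ with $|s_0-n|<1$. In (C) they vanish before
$t-3$, so they do not change $\phi_0$. We have $\delta F=\delta G$ in (B) and
$\delta F=F\,\delta G$ in (C). In the latter case assume that $x$ is not a
node, so that $F>0$ along the minimizers near $s_0$. By completeness, the
combination annihilates $v\mapsto\int h(s,\gamma_v(s))\,\dd s$ for every
smooth $h$ supported near the points $(s_0,\gamma_{v_i}(s_0))$. Concentrating
$h$ at the time $s_0$, we find that it annihilates
$v\mapsto q(\gamma_v(s_0))$ for every smooth $q$. But the map
$v\mapsto\gamma_v(s_0)$ separates the points $v_i$ and is locally invertible
at each of them. The functions $q(\gamma_v(s_0))$ therefore have arbitrary
Taylor coefficients at the $v_i$, and the combination is zero. This proves
(iii).

If $x$ is a node in (C), the only minimizer is the constant path. Along it
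$F_{xx}>0$, so $Y(t_0)<0<\dot Y(t_0)$, while $\phi_0''\ge0$. Then
$D_v=\phi_0''Y(t_0)-\dot Y(t_0)<0$. The minimum is nondegenerate, and (iii)
is not needed.

To finish the stationary case we have to verify the assumption about
$\phi_0$. The mechanism is backward convergence of minimizers to a hyperbolic
trajectory, as in \cite{EKMS00}. The nodes make this convergence uniform over
all realizations. Let $d(y)$ be the distance from $y$ to $\mathbb Z$. Then
$cd^2\le F\le Cd^2$; here and in the rest of this argument the constants are
positive and do not depend on $\omega$. Define $\phi(t,x)$ as the least action
of paths on $(-\infty,t]$ ending at $x$. The minimum is attained, by lower
semicontinuity. We have
\begin{equation}
c_1d(x)^2\le\phi(t,x)\le c_2d(x)^2 .
\label{two}
\end{equation}
For the upper bound, go back to the nearest node in unit time and stay there.
For the lower bound, use
$\frac12\dot\gamma^2+cd^2\ge\sqrt{c/2}\,|\dd(d^2)/\dd s|$ and the fact that
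a path of finite action comes arbitrarily close to the nodes.

Let $\phi^T$ be the solution started from rest at $t-T$. Clearly
$\phi^T\le\phi$. A minimizer for $\phi^T$ has bounded action, so
$d^2=O(1/T)$ at some moment. Replacing its earlier part and using
Eq.~(\ref{two}), we get $\phi\le\phi^T+O(1/T)$. Thus $\phi$ is the uniform
limit of $\phi^T$. It is continuous in $\omega$, is stationary, and satisfies
Eq.~(\ref{var}) for every $t_0$, with $\phi_0=\phi(t_0,\cdot)$.

Along a minimizer the function $\Phi(s)=\phi(s,\gamma(s))$ obeys
$\dot\Phi\ge cd^2\ge(c/c_2)\Phi$. With Eq.~(\ref{two}) this yields
\begin{equation}
d(\gamma(s))\le c_3\,e^{-c_4(s'-s)}\,d(\gamma(s')),\qquad s\le s' .
\label{hyp}
\end{equation}
Hence, for a large fixed $T$, every minimizer is as close to a node as we
wish at all times $s\le t_0$.

Consider the node $0$. The minimizer ending at $(t_0,y)$ with small $y$ stays
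$O(y)$ in the past, and solves
\[
-\ddot\gamma+M(s)\gamma=O(\gamma^2),\qquad\gamma(t_0)=y,\qquad
M(s)=2\pi^2e^{G(s,0)} .
\]
The right-hand side is analytic in $\gamma$, and $M$ lies between two positive
constants. By the maximum principle, the Dirichlet Green function of the
left-hand side on $(-\infty,t_0]$ decays exponentially. The contraction
principle in the supremum norm then gives a unique small solution. It still
applies to small complex $y$ and to small complex changes of finitely many
amplitudes. The iterations converge uniformly and are holomorphic in these
variables. They are continuous in $\omega$ on bounded time intervals, owing
to the decay of the Green function. Since $\phi_0'(y)=\dot\gamma(t_0)$ and
$\phi_0(0)=0$, the function $\phi_0$ is regular near the node, as required.
Thus Eqs.~(\ref{main}) and (\ref{Cj}) hold in the stationary state. The curve
$x=X(v)$ is carried by the characteristic flow, so the answer does not depend
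on the auxiliary time $T$.

It remains to prove that the coefficients are positive. Put $k=J+1$. It
suffices to find one realization, with all $|\zeta|<1$, which has a unique
minimum of order $2k+2$ at some observation point. Indeed, in the chart around
this realization the probability density is positive. For every $j\le J$,
the polynomials $P=w^{2j+2}R$ with $R>0$ have positive measure $\dd R$ in any
neighborhood of the origin. Since the integrand in Eq.~(\ref{Nj}) is
nonnegative, it follows that ${\cal N}_j>0$.

We first produce such a minimum with a field $G^*\in C_c^\infty(\mathbb R^2)$.
Denote by $F^0$ and $\phi^0$ the potential and the solution at $G=0$. They
vanish in (A) and (B), while in (C) $F^0=\sin^2\pi x$ and
$\phi^0=(\sqrt2/\pi)(1-|\cos\pi x|)$. Take $x=1/4$. Let $s_1=t_0$ in (A), and
let $s_1$ be slightly less than $t$ otherwise. Let $E(y)$ be $\phi^0(y)$ plus
the least action from $(s_1,y)$ to $(t,x)$ in the potential $F^0$. This
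function has a unique nondegenerate minimum, near which it equals
${\rm const}+w^2$ in a suitable smooth coordinate $w$. Choose a nonnegative
$q_1\in C_c^\infty$ such that $w^2+q_1(w)$ equals $1+w^{2k+2}$ near zero and
exceeds $1$ for $w\ne0$. Put $q=\varepsilon^2q_1(w/\varepsilon)$. For small
$\varepsilon$ the function $E+q$ has a unique minimum, of order $2k+2$. In
(A) we simply take $G^*(t_0,\cdot)=q$.

In (B) and (C), let $\phi^0+\psi$ be the solution in the potential $F^0$ with
$\psi(s_1,\cdot)=q$. For a short time before $s_1$ it is classical near the
support of $q$, and $\psi$ obeys a transport equation. During this time
$\psi\ge0$ and $\psi_y=O(\varepsilon)$. Let $\sigma(s)$ increase smoothly
from $0$ to $1$ within this interval. Then $\phi^0+\sigma\psi$ solves
$\phi_s+\phi_y^2/2=F^*$ with
\[
F^*=F^0+\dot\sigma\,\psi-\tfrac12\sigma(1-\sigma)\psi_y^2 .
\]
The difference $F^*-F^0$ is smooth and compactly supported. In (C), $F^*>0$
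on its support when $\varepsilon$ is small. We take $G^*=F^*$ in (B) and
$G^*=\ln(F^*/F^0)$ in (C). The resulting potential at the time $s_1$ is
$\phi^0+q$, so the minimizer is unique. The order of the zero of $D$ is the
order of contact between the profile and the vertical line through $x$, and
the flow preserves it. At the time $s_1$ these two curves are graphs whose
difference is $(E+q)'$. Thus the minimum of $S$ has order $2k+2$.

The proof of (iii) does not use analyticity and applies to $G^*$. Hence the
system $\partial_v^nS=0$, $1\le n\le2k+1$, is nondegenerate with respect to
$v$ and the amplitudes of $2k$ suitable modes. Using completeness and a
partition of unity in time, approximate $G^*$ by a finite combination of
modes. In (C) all these modes vanish before $t-3$, so $\phi_0=\phi^0$
throughout. By the implicit function theorem, a small correction of the $2k$
amplitudes and of $v$ restores the system, and $\partial_v^{2k+2}S$ stays
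positive. By the Taylor formula this $v$ is the only minimum in a fixed
neighborhood. Outside this neighborhood $S$ is larger, by continuity and
uniform growth. For large $\lambda$, our finite combination of modes has the
form (\ref{field}) with all $|\zeta|<1$. This completes the proof.

The first terms of the expansion are
\begin{equation}
{\cal P}(\xi)=\frac{4{\cal N}_0}{|\xi|^{7/2}}
+\frac{16}{3}\,{\cal N}_1\frac{\ln|\xi|}{|\xi|^{9/2}}
+O\big(|\xi|^{-9/2}\big).
\label{first}
\end{equation}
In the decaying case, passing from $v$ to the Lagrangian coordinate turns
$4{\cal N}_0$ into the constant of \cite{BF}, including its factor
$2\sqrt3\,T^{-4}$. The second term comes from fifth-root singularities. They
are absent from a typical realization, yet when ${\cal N}_1>0$ they dominate
the correction to the $7/2$ law. For ${\cal N}_0>0$, the local exponent of
the tail is
\[
-\frac{\dd\ln{\cal P}}{\dd\ln|\xi|}=\frac72
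+\frac{4{\cal N}_1}{3{\cal N}_0}\,\frac{\ln|\xi|}{|\xi|}
+O\Big(\frac1{|\xi|}\Big),
\]
so for strong enough forcing it approaches $7/2$ from above.

Two restrictions of the proof should be kept in mind. It relies on
compactness, and therefore does not cover Gaussian or white-in-time forces.
In the stationary state it relies on the uniform estimate (\ref{hyp}), which
the nodes provide. For a force without nodes we have established the expansion
at every finite time, but not in the limit $T\to\infty$. In that limit
arbitrarily old shocks might add further exponents to the series, and this
question remains open.

\end{document}
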